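\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Rotor-routing on Eulerian digraphs in almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the outcome of the rotor-routing game on an Eulerian digraph with $m$ edges and polynomially many chips can be computed deterministically in time $O(m^{1+\varepsilon})$, for every $\varepsilon>0$. This gives almost-linear time algorithms for the rotor-router action of the Picard group, for the state of a rotor walk at a given time, and for rotor-router aggregation. The result follows from an almost-linear time algorithm for finding a stable state of a comparator network with feedback.
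\end{abstract}

\maketitle

\section{Introduction}

In the rotor-router model, each vertex of a digraph forwards chips along its out-edges in a fixed cyclic order. The model goes back to Priezzhev et al.~\cite{PDDK}, and its theory is richest on Eulerian digraphs, which include all undirected graphs. There a single chip ends up tracing an Eulerian tour, and routing defines an action of the Picard group on the spanning in-arborescences \cite{HLMPPW}.

T\'othm\'er\'esz \cite{T18} used linear equivalence to check in polynomial time whether two unicycles share an orbit, and whether a given divisor takes one given arborescence to another; see \cite{T22} for general reachability. These results verify a proposed outcome without playing the game. In this paper, we ask how fast the outcome can be \emph{found}.

On general digraphs the question contains the ARRIVAL problem \cite{DGKMW}, which Fan and Kim \cite{FK} recently solved with $O(n^4m)$ arithmetic operations for $n$ vertices and $m$ edges. On Eulerian digraphs one can simply play the game, but even a single chip may need order $m^2$ steps to settle into its tour \cite{YWB,Bampas}. Special methods exist for tree-like multigraphs \cite{ACD}, and Friedrich and Levine \cite{FL} gave an exact method for rotor-router aggregation whose nearly linear running time is supported by experiments. We are not aware of an earlier subquadratic bound for all Eulerian digraphs, or for all undirected graphs. We obtain an almost-linear one, so the exponent is optimal.

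In Section~\ref{sec:red}, we reduce the game to finding a stable state of a comparator network. The gadgets are related to counting networks \cite{AHS}. Stable states of such networks were studied in connection with stable matchings by Mayr and Subramanian \cite{MS}, and Feder, Megiddo and Plotkin \cite{FMP} approached that problem with an interior point method.

In Section~\ref{sec:pin}, we build a hierarchy of smaller and smaller networks. Its forests and spanners are adapted from Spielman and Teng \cite{ST}, M\k{a}dry \cite{Madry}, and the almost-linear time flow algorithm of Chen et al.~\cite{CKLPPS}.

In Section~\ref{sec:alg}, we follow a central path with the help of this hierarchy. We do not know how to express our problem as a flow problem, and each level of the hierarchy distorts norms by a polynomial factor. The main new step is a feedback rule, based on an invariant quadratic form, which compensates for this distortion.

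In Section~\ref{sec:app}, we derive the consequences for rotor walks, the rotor-router action and aggregation.

\subsection{Basic notations}

Throughout, $G$ is a strongly connected Eulerian digraph with $n$ vertices, $m$ edges and no loops. The out-degree of $v$ is $d^+(v)$. The input lists the out-edges of each vertex in a cyclic order, with parallel edges listed separately. The successor of $e$ in this order is $e^+$. We write $t_+=\max\{t,0\}$. The \emph{spread} of a vector is its largest entry minus its smallest. Algorithms run on a random access machine with words of logarithmic length.

\subsection{Rotor-routing}

We use the game of \cite{T18}. A \emph{divisor-and-rotor configuration} $(x,\varrho)$ consists of a divisor $x\in\mathbb Z^{V(G)}$ and an out-edge $\varrho(v)$ for each vertex $v$. The \emph{degree} of $x$ is $\deg(x)=\sum_v x(v)$. A \emph{routing} at $v$ replaces $\varrho(v)$ by $\varrho(v)^+$ and sends one chip along this new edge. It is \emph{legal} if $x(v)>0$.

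If $\deg(x)>0$, a legal routing is always available. If $\deg(x)\leq0$, every legal game is finite, and all maximal ones traverse each edge $e$ the same number $y^*(e)$ of times (Lemma~\ref{lem:least}). We call $y^*$ the \emph{outcome}. It determines the final chips and rotors.

\begin{thm}\label{thm:main}
Fix $\varepsilon>0$. Given $(x,\varrho)$ on $G$ with $\deg(x)\leq0$ and $|x(v)|\leq m^{O(1)}$, the outcome can be computed deterministically in time $O(m^{1+\varepsilon})$.
\end{thm}

Games with sinks are included: give each sink a sufficiently negative number of chips.

\subsection{Comparator networks}

\begin{definition}
A \emph{comparator network} has $N$ \emph{gates}, each with two inputs, an upper output and a lower output. The outputs are matched to the inputs by $2N$ \emph{wires}, and each wire has an integer \emph{shift}. A \emph{state} assigns a real value to each wire, and the wire \emph{delivers} its value plus its shift.

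Suppose a gate is delivered $a,b$, and its upper and lower outgoing wires have values $a',b'$. The state is \emph{balanced} if $a'+b'=a+b$ at every gate. It is \emph{stable} if $a'=\max\{a,b\}$ and $b'=\min\{a,b\}$ at every gate.
\end{definition}

\begin{thm}\label{thm:net}
Fix $\varepsilon>0$. Suppose that a connected comparator network has a stable state, and that the shifts and the values of this state are bounded in absolute value by $N^{O(1)}$. Then an integer stable state can be found deterministically in time $O(N^{1+\varepsilon})$.
\end{thm}

\section{From rotors to comparators}\label{sec:red}

Let $e_1,\dots,e_d$ be the out-edges of $v$ in cyclic order, starting with $\varrho(v)^+$. For $y\in\mathbb Z^{E(G)}$, let $s$ be $x(v)$ plus the sum of $y$ over the edges entering $v$, and put
\[
R(y)(e_i)=\lfloor (s+d-i)/d\rfloor_+ .
\]
This is the number of times that $e_i$ is used in the first $s_+$ routings at $v$. The following is the usual least action principle.

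\begin{lemma}\label{lem:least}
Under the assumptions of Theorem~\ref{thm:main}, legal games are finite. The traversal counts of any maximal legal game form the least fixed point $y^*$ of $R$, and $y^*\leq m^{O(1)}$.
\end{lemma}
\begin{proof}
A vertex that has been routed is never negative afterwards. As $\deg(x)\leq0$, some vertex is therefore never routed. At any moment, let $z(v)$ be the number of full turns made by the rotor at $v$. Consider a nonempty proper set $S=\{v:z(v)>\theta\}$. Equally many edges enter and leave $S$, and the net outflow from $S$ is at most $X=\sum_v x(v)_+$. Each out-edge of $v$ has been used $z(v)$ or $z(v)+1$ times. Hence consecutive values of $z$ differ by at most $X+1$, and $z\leq n(X+1)$.

The counts of a maximal game form a fixed point of $R$. Since $R$ is monotone, induction on the routings shows that the counts never exceed any fixed point.
\end{proof}

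\begin{lemma}\label{lem:bal}
For $d\geq1$ and $W\geq2$ one can construct an acyclic circuit of $d\log^{O(1)}(dW)$ gates, with shifts of size $O(W)$ summing to zero, that maps any $d$ integers of sum $s$ and spread at most $W$ to the numbers $\lfloor(s+d-i)/d\rfloor$, $i=1,\dots,d$.
\end{lemma}
\begin{proof}
Let $d=2$. One gate makes the difference $\Delta$ of the two numbers nonnegative. Adding $r$ to the smaller number, applying a gate, and subtracting $r$ from its upper output preserves the sum and gives the difference $r-|\Delta-r|$. This maps $[0,2r]$ to $[0,r]$. Doing so for $r=2^{\lceil\log_2W\rceil},\dots,2,1$ leaves difference $0$ or $1$.

For general $d$, sort the numbers with Batcher's network \cite{Batcher}, and apply the case $d=2$ to the $i$th largest and $i$th smallest, for each $i\leq d/2$. Every pair straddles a median, so a spread $\Delta$ becomes at most $\Delta/2+1$. After $O(\log W)$ rounds the values lie in some set $\{j,j+1,j+2\}$. One more round eliminates the less frequent of $j$ and $j+2$. Finally, sort again.
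\end{proof}

We call this circuit a \emph{balancer}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:net}]
Let $Q=m+2$, and let $W=m^{O(1)}$ be large enough. For each vertex $v$, take a balancer of width $d^+(v)$ with all shifts multiplied by $Q$. Lead its $i$th output to a new \emph{clipping gate}. The upper output of this gate is the \emph{edge wire} of $e_i$. It leads to the balancer of the head of $e_i$ and has an additional shift $-1$, its \emph{leak}. Add $Qx(v)$ to one input of the balancer of $v$. Call the gates defined so far \emph{inner}.

Take one more balancer, unscaled and of width $m$, called the \emph{reservoir}. It receives the lower outputs of the clipping gates and supplies their second inputs. Shift one of its inputs so that all the shifts of the network sum to zero. The network is connected and has $m\log^{O(1)}m$ gates.

If we ignore the leaks and let the reservoir supply zeros, then the inner gates have a stable state $Z$ with values $Qy^*$ on the edge wires. With the leaks, iterating from zero on the edge wires gives an increasing integer sequence bounded by $Qy^*$. At its limit the inputs of the reservoir sum to zero, so the reservoir does supply zeros. Thus the whole network has a polynomially bounded stable state $Y^0$. By monotonicity and Lemma~\ref{lem:bal}, the inputs of all balancers in $Y^0$ have a polynomial bound independent of $W$, so the choice of $W$ is not circular.

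Let $Y$ be an integer stable state, and suppose first that $Y-Y^0$ has spread at most $3Q$. Then every balancer works within its range. After adding a constant to $Y$, the reservoir supplies values in $\{-1,0\}$. We claim that
\begin{equation}\label{eq:round}
Q(y^*-1)<Y\leq Qy^*\quad\text{on the edge wires.}
\end{equation}
A gate is monotone and preserves sums. Hence the sum of the positive parts of the differences between two states is no larger at its outputs than at its inputs \cite{CT}. Add these inequalities for $Y$ and $Z$ over the inner gates. The wires coming from the reservoir contribute nothing, and each edge wire with $Y>Z$ loses $1$ through its leak. So there is no such edge wire.

For the lower bound, choose $\theta\in\{1,\dots,Q-1\}$ such that $Q$ does not divide $Y+\theta$ on any edge wire. The map $t\mapsto\lfloor(t+\theta)/Q\rfloor$ commutes with maxima and minima. It removes the scaling and the leaks, and sends $-1$ and $0$ to $0$. It therefore turns $Y$ into a fixed point of $R$, which is at least $y^*$. This proves \eqref{eq:round}.

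As \eqref{eq:round} also holds for $Y^0$, we have $|Y-Y^0|\leq Q$ on the edge wires and on the outputs of the reservoir. All other values are computed from these by maxima, minima and shifts, so $Y-Y^0$ has spread at most $2Q$.

Finally, the minimum of two stable states is stable, because updating all gates at once is monotone and preserves the sum of the values. If $Y-Y^0$ had spread larger than $3Q$, then $\min\{Y-\min(Y-Y^0),\,Y^0+3Q\}$ would be a stable state whose difference from $Y^0$ has spread exactly $3Q$. We have just excluded this. So every integer stable state yields $y^*$ through \eqref{eq:round}.
\end{proof}

\section{A hierarchy of networks}\label{sec:pin}

\subsection{An invariant quadratic form}

The two \emph{coordinates} of a gate are $a'-a$ and $a'-b$. If $i$ is one of them, $i^*$ denotes the other. A balanced state is stable if and only if at each gate one coordinate is zero and the other is nonnegative.

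A \emph{circulation} is a balanced state for zero shifts. Let $\Lambda\subseteq\mathbb R^{2N}$ consist of the coordinate vectors of circulations. The coordinate vectors of any two balanced states differ by an element of $\Lambda$. Put
\[
\langle z,z'\rangle=\sum_i z_iz'_{i^*},\qquad q(z)=\tfrac12\langle z,z\rangle .
\]

\begin{lemma}\label{lem:iso}
Both $q$ and $\langle\cdot,\cdot\rangle$ vanish on $\Lambda$.
\end{lemma}
\begin{proof}
If $a'+b'=a+b$, then $2(a'-a)(a'-b)=a'^2+b'^2-a^2-b^2$. Sum over the gates.
\end{proof}

This is a form of the skew-symmetry of Bouchet's interlacement matrices \cite{Bouchet}.

Suppose that at each gate one coordinate is named the \emph{flow} and the other the \emph{tension}. If the flow is $a'-a$, join $a$ to $a'$ and $b$ to $b'$. Otherwise join $b$ to $a'$ and $a$ to $b'$. These are the two \emph{passages} of the gate, and they link the wires into closed \emph{strands}.

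A function on the wires is a circulation if and only if it has opposite jumps at the two passages of each gate. Up to sign, this jump is the flow. If it is zero, then up to sign the tension is the difference of the values at the two passages. If the passages of a gate lie on different strands, exchanging the two names at this gate merges the strands.

\subsection{Pinning most of the gates}

We need the following result. It is the static case of the spanner theorem of \cite[Section 5]{CKLPPS}, in the deterministic version of \cite{BCK}.

\begin{thm}[\cite{CKLPPS,BCK}]\label{thm:span}
Given a multigraph with $p\leq O(N)$ vertices, $s\leq N$ edges and maximum degree at most $k$, one can deterministically find in time $(p+s)N^{o(1)}$ a subgraph with $pN^{o(1)}$ edges, and for every other edge a path in the subgraph between its ends. The paths have length $N^{o(1)}$, and each vertex lies on at most $kN^{o(1)}$ of them.
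\end{thm}

We take the paths to be simple. Loops are left out of the subgraph and get paths of length zero.

\begin{notation}
Fix a small $\delta>0$, assume $N$ is large, and let $k$ be a power of $4$ with $N^\delta\leq k<4N^\delta$. The letter $\gamma$ denotes bounds of size $N^{o(1)}$, which may differ between occurrences. Let $\Gamma=N^{o(1)}$ be a power of $2$ with $\gamma/\Gamma\to0$ for each of these finitely many bounds. Put $n_l=N(\Gamma/k)^l$, and let $L$ be least with $n_L\leq k/4$. Then $L=O(1/\delta)$ and $\Gamma^L=N^{o(1)}$.
\end{notation}

There are \emph{levels} $0,\dots,L$. Level $l$ has a set $A_l$ of at most $n_l$ \emph{active} gates, and $A_0$ contains all gates. Coordinates of active gates have \emph{weights} $\omega_i$, which depend on the level. They are powers of $2$ of size $N^{\pm O(1)}$, and $\omega_i\omega_{i^*}=1$.

Level $l$ \emph{pins} one coordinate of most of its active gates. The remaining gates form $A_{l+1}$, and we write $\omega'$ for their weights at level $l+1$. Let $V_l$ be the space of vectors that vanish at all coordinates pinned by levels $0,\dots,l-1$.

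Each level works in \emph{steps}. When a step ends, the steps of all deeper levels end too. At the start of a step, level $l$ does the following.

\paragraph{The forest}
At each active gate $e$, let the tension be a coordinate of weight $c_e\leq1$. At every other gate, let the flow be the pinned coordinate. These names are kept throughout the step, and $c_e$ always denotes the weight of the tension. Consider the multigraph whose nodes are the strands and whose edges are the active gates. We show below that it is connected. Let $F$ be a maximum spanning tree with respect to $c$, with an arbitrary root.

During the step, $F$ is a rooted spanning forest. A \emph{branch} is a component of $F$ minus its roots. Its \emph{volume} is the number of passages of active gates on its strands. For $g\in F$, let $S_g$ be the set of strands below $g$.

To \emph{promote} a non-root strand, delete an edge of minimum $c$ from its path to the root, and make it a root. To \emph{split} at a non-root strand, first promote a centroid of its branch with respect to the number of strands, and then promote the strand itself if it is not yet a root.

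While some branch has volume more than $k/2$, split at a centroid of it with respect to volume. The pieces have at most half the volume, so the sum of $(\text{volume}-k/4)_+$ over the branches drops by at least $k/4$. Hence there are $O(n_l/k)$ splits.

Pin the tension of each $g\in F$. Let $\lambda_g\in\Lambda$ be the coordinate vector of the indicator function of $S_g$, multiplied by $\pm1/c_g$.

\paragraph{The spanner}
Exchanging the names at the gates of $F$ would merge each tree into one strand. Cut each of these merged strands into \emph{arcs} containing $k$ passages of active gates, except for at most one shorter arc per strand. The arcs stay fixed during the step. The active gates outside $F$ form a multigraph on the $O(n_l/k+1)$ arcs, of maximum degree at most $k$. Apply Theorem~\ref{thm:span} separately for each of the $O(\log N)$ values of $c$. Call the selected gates \emph{spanner gates} and the others \emph{chords}.

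Pin the flow of each chord $e$. The cycle formed by $e$ and its path has two passages in each arc that it visits. Take the circulation that is $\pm1$ between these two passages in each visited arc, and zero elsewhere. Let $\lambda_e$ be its coordinate vector multiplied by $\pm c_e$. For both kinds of pinned gates, choose the sign so that $\omega_i\lambda_i=1$ at the pinned coordinate $i$.

Initially $A_{l+1}$ consists of the spanner gates. For such a gate $f$, take the minimum of $k$ and one plus the number of paths through $f$, and round it down to a power $\pi_f$ of $4$. The tension of $f$ gets weight $c_f\sqrt{\pi_f/k}$ at level $l+1$.

\subsection{Updates}

During a step, a level receives batches of updates. A \emph{heavy} update adds a gate to $A_l$ or gives new weights to an active gate, and it has \emph{cost} $k$. A \emph{light} update adds to $A_l$ a gate that was a chord of a higher level, and it has cost $1$. Level $0$ receives only heavy updates, one at a time. If the total cost received in the step exceeds $n_l/k$, a new step starts. Otherwise the batch is processed as follows.
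\begin{enumerate}
\item Add the new gates to $A_l$.
\item For each heavy gate, split at the strands of its two passages, unless they are already roots. The gate is \emph{exposed} for the rest of the step. Promotions use the old weights of the forest gates.
\item While some branch has volume more than $k$, split at a centroid of it with respect to volume. Unpin all gates that have left $F$, and update the vectors $\lambda_g$.
\item \emph{Break} every arc that contains a passage of an exposed gate, a passage of a gate unpinned from $F$, or more than $k$ passages of light gates of this step. Unpin all chords whose paths visit a broken arc.
\item Pass all new, reweighted and unpinned gates to level $l+1$. Exposed gates are passed as heavy updates and keep their weights. For the others put $\pi_f=1$, so that the tension gets weight $c_f/\sqrt k$. Among these, former forest gates are passed as heavy updates, and the rest as light updates.
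\end{enumerate}
We also allow up to $n_l/k^4$ chosen gates to be exposed at the start of a step. They are processed in the same way before the deeper levels are built, and are not counted as updates.

Define two matrices with a column for each vector $\lambda$ used in the step. Let $B_{j\lambda}=\omega_j|\lambda_j|$ if the gate of $j$ is in $A_l$ at some time while $\lambda$ is in use. Let $B'_{j\lambda}=\omega'_j|\lambda_j|$ if it is in $A_{l+1}$ at some such time. All other entries are zero. Below, $\|\cdot\|$ is the Euclidean operator norm.

\begin{prop}\label{prop:pin}
The construction has the following properties.
\begin{enumerate}
\item[(i)] $|A_{l+1}|\leq n_{l+1}$ for $l<L$, and $A_{L+1}=\emptyset$. The cost passed on during a step is at most $\gamma$ times the cost received.
\item[(ii)] The vector $\lambda$ of a pinned gate lies in $\Lambda\cap V_l$. While in use, it vanishes on the exposed gates and at the other coordinates pinned by level $l$. Each gate uses $O(\log k)$ vectors in a step.
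\item[(iii)] Each row and column of $B$ and $B'$ has at most $k\gamma$ nonzero entries. Moreover, $\|B\|\leq k\gamma$ and $\|B'\|^2\leq k\gamma$.
\item[(iv)] On $\Lambda\cap V_{l+1}$, each coordinate $i$ of a gate of $A_l$ is a linear combination of coordinates $j$ of gates of $A_{l+1}$ with $\omega'_j\geq\omega_i/\sqrt k$.
\end{enumerate}
\end{prop}

By (ii), if $i$ is the pinned coordinate belonging to $\lambda$, then
\begin{equation}\label{eq:free}
\omega_{i^*}z_{i^*}=\langle\lambda,z\rangle-\sum_j(\omega'_j\lambda_j)(\omega'_{j^*}z_{j^*})\qquad\text{for }z\in V_{l+1},
\end{equation}
where $j$ runs over the coordinates of gates in $A_{l+1}$.

\begin{proof}
(i) Suppose that $a$ heavy and $b$ light updates have been processed. The sum of $(\text{volume}-k/2)_+$ over the branches starts at zero. It grows by at most $2$ per new gate, and drops by at least $k/2$ at each split in item 3. So there are $O(a+b/k)$ splits, and hence $O(a+b/k)$ broken arcs. Each broken arc unpins at most $k\gamma$ chords. This gives the bound on the cost, and together with the size of the spanner, the bound on $|A_{l+1}|$. At level $L$ the total volume is at most $k/2$, so there is one root and one arc, and all gates get pinned. No gate is exposed there, and any update ends the step.

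(ii) The vector of a forest gate has no nonzero flow, and no other forest gate leaves $S_g$. The circulation of a chord jumps along the merged strands only at the gates of its cycle. An exposed gate has its passages on roots and in broken arcs. Finally, each split of the branch of $g$ halves its number of strands.

Before proving (iii) and (iv), we show that the multigraph of strands is connected, and that after each batch
\begin{equation}\label{eq:cut}
c_f\leq c_g\quad\text{whenever $g\in F$ and the active gate $f$ leaves $S_g$.}
\end{equation}
We use induction on time and on the level, so (iv) is available for the higher levels.

The indicator function of a component of the multigraph gives a vector of $\Lambda\cap V_l$ that vanishes on $A_l$. By (iv) this vector is zero. As the network is connected, there is only one component.

Property \eqref{eq:cut} holds for a maximum spanning tree. A promotion deleting $g'$ changes $S_g$ only for $g$ on the path in question, where $c_{g'}\leq c_g$. The new set is $S_g\setminus S_{g'}$ or $S_{g'}\setminus S_g$, so \eqref{eq:cut} is preserved. Exposed gates end up leaving no set $S_g$.

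It remains to consider a light gate $f$, say a chord of level $j<l$. Its present $c_f$ is $k^{-(l-j)/2}$ times its value at level $j$. Apply (iv) at levels $j,\dots,l-1$, as they were before the current update of level $0$. It shows that on $\Lambda\cap V_l$ the tension of $f$ was a combination of active coordinates of weight at least $c_f$. If $f$ leaves $S_g$, one of these is nonzero on $\lambda_g$, and so has weight at most $c_g$. Thus \eqref{eq:cut} holds for $f$ when it is added.

(iii) An unbroken arc contains $O(k)$ passages of active gates and lies on at most $k\gamma$ paths, and a branch has volume at most $k$. This bounds the numbers of nonzero entries.

We claim that all entries of $B$ are at most $2$. For $\lambda_g$ this is \eqref{eq:cut}. For a chord $e$, the flows along its cycle give entries $1$, and a tension at $f$ gives at most $2c_ec_f\leq2$. A flow at $g\in F$ gives at most $2c_e/c_g$. If this flow is nonzero, then $\langle\lambda_e,\lambda_g\rangle=0$ forces a gate of the cycle to leave $S_g$, so $c_e\leq c_g$. Hence $\|B\|\leq k\gamma$.

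In $B'$, the flow row of a spanner gate $f$ has at most $\gamma\pi_f$ nonzero entries, each equal to $\sqrt{k/\pi_f}$. Each column has at most $\gamma$ such entries, and the other flow rows are zero. By Cauchy--Schwarz, the flow rows form a matrix of squared norm at most $k\gamma$.

An entry in the tension row of $f$ is at most $2\sqrt{\pi_f/k}$. The numbers $\pi_f$ sum to at most $k\gamma$ over an unbroken arc. The same holds over a branch: it is contained in one of the branches present when the arcs were formed, and that one is an interval of a merged strand meeting at most three arcs. So in the tension rows, each column has squared norm at most $\gamma$. As each row has at most $k\gamma$ nonzero entries, these rows also form a matrix of squared norm at most $k\gamma$.

(iv) This is clear for pinned coordinates and for gates of $A_{l+1}$. For the other coordinates use \eqref{eq:free}, where $\langle\lambda,z\rangle=0$ by Lemma~\ref{lem:iso}. The tension of a chord $e$ is expressed by tensions of weight at least $c_e/\sqrt k$ and flows of weight at least $1$. By \eqref{eq:cut}, the flow of $g\in F$ is expressed by flows of weight at least $1/c_g$.
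\end{proof}

\section{Finding a stable state}\label{sec:alg}

\subsection{The central path}

Let $t_e,w_e$ be the coordinates of gate $e$ in a balanced state, and suppose they are all positive. For $\mu>0$ and $\alpha=\lceil\ln N\rceil$, put
\[
\xi_e=\alpha\ln(t_ew_e/\mu),\qquad \Phi=\sum_e\cosh\xi_e .
\]
Potentials of this kind are standard in interior point methods, see \cite{CLS}. If $\Phi=O(N)$, then $t_ew_e=\Theta(\mu)$ for all $e$.

To get a starting point, let $U=N^{O(1)}$ be a large integer. Put a \emph{guard gate} after each gate $e$. It is delivered the upper output of $e$, and the lower output of $e$ plus $2U$. Its lower output replaces the upper output of $e$, and its upper output minus $2U$ replaces the lower output of $e$. Call the guard \emph{idle} if its second input is at least its first, so that it changes nothing. From now on $N$ counts the guards too.

The assumed stable state extends to one in which every guard is idle and has a positive coordinate. If $z,z'$ are the coordinate vectors of two stable states, then $\langle z,z'\rangle=-q(z-z')=0$, and all terms of $\langle z,z'\rangle$ are nonnegative. Hence the guards are idle in every stable state.

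Find a balanced integer state of the original network with values $N^{O(1)}$ by solving the balance equations along a spanning tree. Extend it by letting the guards change nothing. Then add $U$ to the wire from the upper output of each original gate to its guard, and $-U$ to the wire from its lower output. This state is balanced, and for large enough $U$ all its coordinates are $(1\pm1/N)U$. So $\Phi\leq5N$ for $\mu=U^2$.

Let $z^{\rm in}$ be its coordinate vector. For any balanced state $z$ we have $\langle z,z^{\rm in}\rangle=q(z)+q(z^{\rm in})$. Thus all coordinates have size $N^{\pm O(1)}$ as long as they are positive, $\Phi=O(N)$ and $N^{-4}\leq\mu\leq U^2$.

\begin{prop}\label{prop:phase}
For such a $\mu$, a balanced state with positive coordinates and $\Phi\leq20N$ can be turned into one with $\Phi\leq5N$ in time $Nk^{O(1)}$. The exponent of $k$ is an absolute constant.
\end{prop}

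\begin{proof}[Proof of Theorem~\ref{thm:net} from Proposition~\ref{prop:phase}]
Multiplying $\mu$ by $1-1/\alpha$ increases $\Phi$ by a factor less than $4$. So $O(\log^2N)$ applications of the proposition reach $\mu\leq N^{-3}$. At each gate we then have
\[
a'-\max\{a,b\}=\min\{a,b\}-b'=\min\{t_e,w_e\}=O(N^{-3/2}).
\]
These $2N$ gaps have total length less than $1$. By sorting them modulo $1$, find $\theta$ such that $t\mapsto\lfloor t+\theta\rfloor$ takes the same value at the two ends of each gap. Applying this map to all wires gives an integer stable state. Choose $\delta$ small in terms of $\varepsilon$.
\end{proof}

\subsection{The motion}

We now prove Proposition~\ref{prop:phase}. Rescale by a power of $2$ so that $1\leq\mu<4$. The state will move in continuous time, with a piecewise constant velocity $p\in\Lambda$.

The idea is as follows. If $u$ is the gradient of $\Phi$ with the two coordinates of each gate exchanged, then $\Phi$ changes at the rate
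\begin{equation}\label{eq:rate}
\langle u,p\rangle=q(u+p)-q(u).
\end{equation}
Here $q(u)$ is large, so any velocity with $q(u+p)\leq0$ makes good progress. A crude velocity may, however, move the coordinates so fast that $u$ has to be recomputed too often. Each level therefore adds a feedback term which makes $-q(u+p)$ pay for the movement.

Let $\eta=N^{-O(1)}$ be a sufficiently small power of $2$.

\paragraph{Resets}
To \emph{reset} a gate $e$, round $\cosh\xi_e$ down to a power $\phi_e$ of $2$. Set the entries of $u^0$ at the coordinates $t_e$ and $w_e$ to $\alpha\sinh\xi_e/w_e$ and $\alpha\sinh\xi_e/t_e$, rounded to multiples of $\eta$. Give $t_e$ a level-$0$ weight within a factor $2$ of $\sqrt{w_e/t_e}$. All gates are reset at time $0$, and each later reset is a heavy update of level $0$. We stop as soon as $\sum_e\phi_e^2\leq4N$.

A \emph{life at level $l$} is a maximal time interval in which a gate belongs to $A_l$, is not reset, and no step of a higher level ends. The level-$l$ weights are constant during such a life. Put
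\[
K_{l,e}=k\Gamma^l\max\{k^{l+5},\phi_e\},\qquad H_l=k^{-l-7}\Gamma^{-l}.
\]
A gate is reset at the latest $k^{-7}/\phi_e$ time units after its previous reset. A step of level $l$ ends at the latest after $H_{l+1}$ time units. Hence
\begin{equation}\label{eq:short}
\text{a life of $e$ at level $l$ lasts at most }1/(kK_{l,e}).
\end{equation}
At the start of a step, level $l$ exposes all active gates with $\phi_e>k^{l+5}$. While $\Phi=O(N)$, there are at most $n_l/k^4$ of them. So all unexposed gates have $K_{l,e}=k^{l+6}\Gamma^l$.

\paragraph{The velocity}
Level $l$ is given a vector $u^l\in V_l$ and produces $p^l\in\Lambda\cap V_l$. Put $z^l=u^l+p^l$, with $p^{L+1}=0$. The state moves with velocity $p^0$.

Consider a life of $e$ at level $l$ and a coordinate $i$ of $e$. Sample the integral of $\omega_iz^l_i$ from the start of the life, whenever a step of level $l$ ends and when the life ends. This gives numbers $s_0=0,s_1,s_2,\dots$. At the start of a step, if $s_j$ is the latest sample, let
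\[
h_j=2s_j-\tfrac12\Bigl(\max_{r\leq j}s_r+\min_{r\leq j}s_r\Bigr).
\]
Round $h_j$ towards zero to a multiple $\tilde h_j$ of $\eta$, and define the \emph{feedback} by $f^l_{i^*}=K_{l,e}\omega_i\tilde h_j$. This value is kept until the step or the life ends. All other entries of $f^l$ are zero, including those of lives that begin during the step.

At the start of the step, also put
\[
v^l=-\sum_\lambda\omega_i(u^l+f^l)_i\,\lambda ,
\]
where $i$ is the pinned coordinate belonging to $\lambda$. Keep $v^l$ fixed throughout the step, and let $u^{l+1}=u^l+f^l+v^l$. During the step, $u^{l+1}$ changes only at gates that are reset, and these become exposed. So $u^{l+1}\in V_{l+1}$ at all times, and $\rho_\lambda=\langle\lambda,u^{l+1}\rangle$ is constant while $\lambda$ is in use. Finally, summing over the vectors currently in use, let
\[
g^l=\frac1k\sum_\lambda\rho_\lambda\lambda,\qquad p^l=p^{l+1}+v^l-g^l .
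\]
By Lemma~\ref{lem:iso} and these definitions,
\begin{equation}\label{eq:z}
\rho_\lambda=\langle\lambda,z^{l+1}\rangle,\qquad z^l=z^{l+1}-f^l-g^l .
\end{equation}

\paragraph{Bounds on the movement}
For a constant rate $\beta$ that has been in force for time $\tau$, round $|\beta|$ up to a power $\bar\beta$ of $2$, with $\bar\beta=0$ if $\beta=0$. The \emph{counter} $[\beta]$ is the least power of $2$ larger than $\max\{\eta,\bar\beta\tau\}$. Thus $|\beta|\tau\leq[\beta]\leq4|\beta|\tau+2\eta$.

For each life at level $l$ and each of its two coordinates $i$, we maintain a number $o_i$ that bounds $|\int\omega_iz^l_i|$ over every subinterval of the life so far. Write $o'$ for these numbers at level $l+1$. For the part of the life within one step, let
\begin{equation}\label{eq:d}
\begin{split}
d_i={}&[\omega_if^l_i]+\frac{\omega_i}{\omega'_i}\,o'_i+\frac1k\sum_\lambda B_{i\lambda}[\rho_\lambda]\\
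&+\sum_{\lambda\text{ of this gate}}\Bigl([\rho_\lambda]+\sum_jB'_{j\lambda}o'_{j^*}\Bigr).
\end{split}
\end{equation}
The second term is present once the gate is in $A_{l+1}$. In the last sum, $o'_{j^*}$ refers to the life that overlapped the use of $\lambda$. For an exposed life only the first two terms are present. Every counter and bound keeps its last value when its interval ends.

By \eqref{eq:free} and \eqref{eq:z}, $d_i$ bounds $|\int\omega_iz^l_i|$ over every subinterval of this part of the life. Let $M_i$ be the largest $|s_j|$ so far. We may therefore take for $o_i$ the number $2(M_i+\max d_i)$ rounded up to a power of $2$, the maximum being over the steps of the life.

The last rule of the algorithm is that a gate is reset as soon as one of its two level-$0$ bounds $o_i$ reaches $1/k$. The bounds change only at discrete moments, and each is valid until the next such moment. So whenever time advances, all level-$0$ bounds are less than $1/k$.

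By \eqref{eq:d}, all current counters and bounds are then at most $k^{L/2}$. It follows that all samples, feedbacks, velocities and bounds have size $N^{O(1)}$, with an exponent independent of $\eta$. Call an error \emph{negligible} if it is at most $\eta N^{O(1)}$ times the number of operations performed so far. We choose $\eta$ so that the negligible errors below total at most $1$ during the first $N^2$ operations. We will see that the algorithm stops earlier.

\subsection{An energy inequality}

The feedback is chosen because of the following pathwise form of Doob's maximal inequality, compare \cite{ABPST}.

\begin{lemma}\label{lem:doob}
Let $s_0=0,s_1,\dots,s_r$ be real numbers and $\Delta_j=s_{j+1}-s_j$. With $h_j$ as above,
\[
\sum_{j<r}h_j\Delta_j\geq\tfrac18\max_js_j^2-\sum_{j<r}\Delta_j^2 .
\]
\end{lemma}
\begin{proof}
Let $b_j=\max\{s_0,\dots,s_j\}$. Summation by parts gives
$\sum b_j\Delta_j=b_rs_r-\sum b_{j+1}(b_{j+1}-b_j)\leq b_rs_r-b_r^2/2$.
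Also $\sum s_j\Delta_j=s_r^2/2-\sum\Delta_j^2/2$. Hence
\[
\sum(s_j-b_j/2)\Delta_j\geq\tfrac12(s_r-b_r/2)^2+\tfrac18b_r^2-\tfrac12\sum\Delta_j^2 .
\]
Add the same inequality for $-s$.
\end{proof}

Stop the algorithm at any moment, and regard all lives and steps as ending there. Put
\[
D_l=-\int q(z^l),\qquad E_l=\sum K_{l,e}\,o_i^2 ,
\]
where the integral is over the elapsed time, and the sum is over all lives at level $l$ and their two coordinates.

\begin{prop}\label{prop:energy}
Up to a negligible error, $D_l\geq E_l/512$ for each $l$.
\end{prop}
\begin{proof}
Every gate has a zero coordinate in $z^{L+1}$, so $D_{L+1}=E_{L+1}=0$. We proceed by downward induction and omit negligible errors. With sums as in $E_l$, put
\[
P=\sum K_{l,e}M_i^2,\qquad T=\sum K_{l,e}\sum_{\text{steps}}d_i^2,\qquad J=\frac1k\int\sum_\lambda\rho_\lambda^2 .
\]
Then $E_l\leq32(P+T)$.

Since $g^l\in\Lambda$, \eqref{eq:z} gives $q(z^l+f^l)=q(z^{l+1})-\frac1k\sum_\lambda\rho_\lambda^2$. Hence
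\[
D_l=D_{l+1}+J+\int\langle f^l,z^l\rangle+\int q(f^l).
\]
The first integral is $\sum K_{l,e}\sum_j\tilde h_j\Delta_j$. In each step we have $|\Delta_j|\leq d_i$ and $|\tilde h_j-h_j|\leq\eta\leq d_i$. So by Lemma~\ref{lem:doob} this integral is at least $P/8-2T$. As $|\tilde h_j|\leq3M_i$, \eqref{eq:short} bounds the second integral by $9P/k$ in absolute value. Thus
\begin{equation}\label{eq:D}
D_l\geq E_{l+1}/512+J+(1/8-9/k)P-2T .
\end{equation}

We estimate $T$ term by term from \eqref{eq:d}. The first term has rate at most $3K_{l,e}M_{i^*}$, so by \eqref{eq:short} it contributes $O(P/k^2)$. The second contributes $O(E_{l+1}/\Gamma)$. Indeed, for exposed gates $\omega_i=\omega'_i$ and $K_{l+1,e}\geq\Gamma K_{l,e}$. For the other gates $(\omega_i/\omega'_i)^2\leq k$ and $K_{l+1,e}\geq k\Gamma K_{l,e}$.

The remaining terms occur only for unexposed gates, where $K_{l,e}=k^{l+6}\Gamma^l$. By Proposition~\ref{prop:pin}(ii) and (iii), the sum of their squares over one step is at most
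\[
\gamma\sum_\lambda[\rho_\lambda]^2+k\gamma\sum_j(o'_j)^2 .
\]
Here $[\rho_\lambda]^2\leq32H_{l+1}\int\rho_\lambda^2$, and $K_{l+1,e}\geq k^{l+7}\Gamma^{l+1}$ for every gate. Altogether
\[
T\leq O(P/k^2)+(\gamma/\Gamma)(J+E_{l+1}).
\]
Since $\gamma/\Gamma\to0$, \eqref{eq:D} now gives $D_l\geq(P+T)/16\geq E_l/512$.
\end{proof}

\begin{coroll}\label{cor:resets}
We have $\Phi\leq21N$ throughout. The motion lasts $O(1)$ time units, and there are $O(Nk^7)$ resets.
\end{coroll}
\begin{proof}
By induction on time we may assume that $\Phi\leq21N$ held at all earlier resets and starts of steps. At a reset we then have $t_ew_e=\Theta(1)$, so the level-$0$ weights are $\Theta(1/t_e)$ and $\Theta(1/w_e)$.

Consider a life at level $0$ of duration $\tau$, and let $o$ be the larger of its two bounds. As $p^0=z^0-u^0$, the relative change of $t_e$ and $w_e$ during the life is
\[
r=O\bigl(\alpha\phi_e\tau+\min\{o,1/k\}\bigr)=O(1/k).
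\]
So the coordinates stay positive, and $\cosh\xi_e$ changes by a factor tending to $1$. Its change differs from the linear approximation by
\[
O(\alpha^2\phi_er^2)=O(\alpha^4k^{-7})\,\phi_e^2\tau+O(\alpha^2/k)\,K_{0,e}\,o^2 .
\]
Until we stop, $q(u^0)\geq\sum_e(\phi_e^2-1)\geq\frac34\sum_e\phi_e^2$, up to a negligible error. By \eqref{eq:rate} and Proposition~\ref{prop:energy}, we obtain
\[
\Phi+\frac12\sum_{\text{lives}}\phi_e^2\tau+\frac{E_0}{1024}\leq20N+1 .
\]
This bounds $\Phi$. It bounds the elapsed time, since $\sum_e\phi_e^2>4N$ until we stop. A life that ends by expiry has $\phi_e^2\tau\geq k^{-7}$. A life that ends because $o\geq1/k$ contributes at least $1$ to $E_0$. This bounds the number of resets.
\end{proof}

\subsection{The running time}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
When we stop, $\sum_e\phi_e\leq2N$, and so $\Phi\leq5N$.

By Corollary~\ref{cor:resets} and Proposition~\ref{prop:pin}(i), the total cost of the updates received by level $l$ is $C_l=O(Nk^8\Gamma^l)$. A step of level $l$ ends because a higher step ends, because its time is up, or because it has received too many updates. The latter two happen
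\[
O(1/H_{l+1}+kC_l/n_l)\leq Nk^{O(1)}/n_l
\]
times. It is therefore enough to spend $n_lk^{O(1)}$ time on each step of level $l$, and $k^{O(1)}$ amortized time on each update. This holds for the forest and the spanner.

The vectors are stored implicitly. Each level keeps its strands, and its merged strands, in balanced search trees whose leaves are all $2N$ wires. In $O(\log N)$ time, such trees can cut and join strands, locate the strand and the arc of a passage, add an affine function of time to an interval, and report the value on a wire.

When level $l$ starts a step and no higher level does, the names of flow and tension change only at gates of $A_l$, both at level $l$ and deeper. So $O(n_l)$ cuts and joins suffice. Each $\lambda$ comes from a signed sum of at most $k\gamma$ intervals. Hence we can maintain $v^l$, $g^l$ and their integrals over time, and so read the state, $u^l$, or the integral of $z^l$ at any gate in $O(\log N)$ time. Since $\lambda,u^{l+1}\in V_l$, the number $\rho_\lambda$ is a sum over at most $k\gamma$ active gates.

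Each counter and each $o_i$ is an increasing power of $2$ between $\eta$ and $N^{O(1)}$. So it changes $O(\log N)$ times, and by Proposition~\ref{prop:pin}(iii) each change affects $k^{O(1)}$ of the sums \eqref{eq:d}. A priority queue gives the next moment at which a counter changes, or a step or a life expires.

Finally, $u^0$ and the feedbacks are rounded. The velocities are obtained from them through $L+1$ levels of additions and multiplications by powers of $2$. All waiting times are powers of $2$ of size at least $N^{-O(1)}$. Hence all numbers lie on a fixed dyadic grid and have $O(\log N)$ bits, and the state stays exactly balanced. The total work is $Nk^{O(1)}$, which is less than $N^2$ for small $\delta$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:net} and~\ref{thm:main}.

\section{Consequences for rotor-routing}\label{sec:app}

In this section $\varepsilon>0$ is fixed, and all algorithms are deterministic.

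\subsection{The walk of one chip}

\begin{coroll}
For $t\leq m^{O(1)}$, the position of a single chip and all the rotors after $t$ routings can be computed in time $O(m^{1+\varepsilon})$.
\end{coroll}
\begin{proof}
Let the chip start at $r$. Divide the walk into excursions, each ending at its $d^+(r)$th return to $r$. An excursion uses no edge twice. Indeed, the tail of the first repeated edge is not $r$, so it would have been entered more often than its in-degree.

Put $j$ chips on the head of each out-edge of $r$, and $-jd^+(r)$ chips on $r$. The routings outside $r$ in the first $j$ excursions form a maximal legal game from this divisor. So Theorem~\ref{thm:main} gives the total length of these excursions and the rotors after them. Find by binary search the largest $j$ for which this length is at most $t$, and simulate the remaining fewer than $m$ routings.
\end{proof}

The walk becomes periodic within $O(m^2)$ routings \cite{YWB}. So its limiting Eulerian tour can be found in the same time.

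\subsection{The rotor-router action}

Let $T$ be a spanning in-arborescence with root $r$, and let $\deg(x)=0$. To obtain $x_r(T)$, one takes a divisor linearly equivalent to $x$ that is nonnegative outside $r$, uses $T$ as the initial rotors, and routes all chips to $r$ \cite{HLMPPW}. The equality $x_r(T)=T'$ can be checked in polynomial time by \cite{T18}.

\begin{coroll}
If $|x(v)|\leq m^{O(1)}$, then $x_r(T)$ can be computed in time $O(m^{1+\varepsilon})$.
\end{coroll}
\begin{proof}
Let $P=m+\max_v|x(v)|$. Apply Theorem~\ref{thm:main} with $P$ chips on each $v\neq r$ and $-(n-1)P$ chips on $r$. Let $z(v)$ be the number of full turns made at $v$. A vertex $v\neq r$ sends out $P$ more chips than it receives, and each edge $\overrightarrow{uv}$ brings it at least $z(u)$. Hence
\[
x'(v):=x(v)+d^+(v)z(v)-\sum_{\overrightarrow{uv}\in E(G)}z(u)\geq x(v)+P-d^+(v)\geq0 .
\]
Defining $x'(r)$ by the same expression gives a divisor $x'$ linearly equivalent to $x$. In the legal game from $x'$ the root is never positive. So a second application of Theorem~\ref{thm:main}, with rotors $T$, gives $x_r(T)$.
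\end{proof}

\subsection{Rotor-router aggregation}

In rotor-router aggregation, chips start one by one at the origin of $\mathbb Z^d$, and each walks until it finds an unoccupied site. We fix $d$ and a cyclic order of the $2d$ directions. The initial rotors are arbitrary, and can be looked up in constant time.

\begin{coroll}
The aggregate of $s$ chips, together with its final rotors, can be computed in time $O(s^{1+\varepsilon})$.
\end{coroll}
\begin{proof}
The aggregate lies in a ball of radius $O(s^{1/d})$ \cite{LP}. So we may work on a torus with $O(s)$ vertices. Apply Theorem~\ref{thm:main} with $s-1$ chips at the origin and $-1$ chip at every other site. The occupied sites are those that end with $0$ chips.
\end{proof}

\begin{remark}
The Eulerian assumption gives each vertex equally many incoming and outgoing wires, and it keeps the traversal counts polynomial. On general digraphs, writing down these counts can take order $n^2$ bits even when $m=O(n)$. So Theorem~\ref{thm:main} does not extend to them as stated. We leave open how fast their final configuration can be found.
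\end{remark}

\end{document}
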